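\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Mahler measure of the eight-step uniform random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the logarithmic moment of an eight-step uniform random walk in the plane, which is the Mahler measure of $1+x_1+\dots+x_7$. It is a combination of $\zeta(5)$ and a non-critical $L$-value of the newform of weight $6$ and level $6$. No evaluation, proven or conjectural, appears to have been known beyond six steps. We also prove the conjecture of Broadhurst and Mellit which expresses the same $L$-value as a determinant of moments of eight Bessel functions.
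\end{abstract}

\maketitle

\section{Introduction}

Let $p_n$ be the density of the distance from the origin after $n$ unit steps in the plane, taken in independent and uniformly random directions, and let
\[ W_n(s)=\int_0^n x^sp_n(x)\,\md x. \]
The derivative $W_n'(0)$ is the Mahler measure $m(1+x_1+\dots+x_{n-1})$, that is, the mean of $\log|1+x_1+\dots+x_{n-1}|$ over the unit torus. Smyth \cite{Sm} showed that
\[ W_3'(0)=L'(\chi_{-3},-1),\qquad W_4'(0)=\frac{7\zeta(3)}{2\pi^2}. \]
Borwein, Straub, Wan and Zudilin \cite{BSWZ} recovered these values in their study of the densities $p_n$, and showed that $p_4$ is modular. They also recorded the conjectures of Rodriguez Villegas, which express $W_5'(0)$ and $W_6'(0)$ by cusp forms of weights $3$ and $4$. Shinder and Vlasenko \cite{SV} wrote $W_5'(0)$ in terms of double $L$-values, and Zhou \cite{Z1} identified $W_5'(0)$ and $W_6'(0)$ with determinants of Bessel moments. We neither use nor treat these two cases.

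The list has stopped at six steps. Straub and Zudilin \cite[\S2]{SZ} note that no such formula is known for $n\ge7$, and we are aware of no conjectural one. Our main result is an evaluation for eight steps. Let
\[ f=\sum_{n\ge1}a_nq^n=q+4q^2-9q^3+16q^4-66q^5-36q^6+\cdots \]
be the newform of weight $6$ and level $6$, and put $L(f,s)=\sum a_nn^{-s}$.

\begin{theorem}\label{thm:main}
We have
\[ W_8'(0)=m(1+x_1+\dots+x_7)=\frac{5400}{\pi^8}\,L(f,7)+\frac{154}{9\pi^4}\,\zeta(5)\approx0.76683. \]
\end{theorem}

The first term is $-\frac{40}{27}L'(f,-1)$, because the functional equation gives $L'(f,-1)=-3645\,L(f,7)/\pi^8$.

The same $L$-value was found numerically in a determinant of Feynman integrals with up to seven loops. Write
\[ N_j(s)=\int_0^\infty I_0(t)^jK_0(t)^{8-j}\,t^{s-1}\,\md t. \]
The following was conjectured by Broadhurst and Mellit \cite[(7.15)]{BM}, \cite[(160)]{Br}. It is the eight-Bessel case of \cite[Conjecture 1]{Z2}.

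\begin{theorem}\label{thm:BM}
We have
\[ \det\begin{pmatrix}N_0(2)&N_0(4)-2N_0(6)\\ N_2(2)&N_2(4)-2N_2(6)\end{pmatrix}=\frac{6075}{128\pi^2}\,L(f,7). \]
\end{theorem}

Cutting the walk into two halves, as is done for six steps in \cite{SZ}, turns $W_8'(0)$ into a triple iterated integral of Eisenstein series. The classical methods for producing $L$-values apply to double integrals. Our main observation is that multiplying $W_4(2s)$ by a harmonic sum gives a first-order deformation of the differential equation of $p_4$, and that this trades the triple integral for a double one.

Section \ref{sec:p4} contains this observation and the facts about $p_4$ that we need. In Section \ref{sec:double} we write $W_8'(0)$ as a double integral. We extract the term $L(f,7)$ in Section \ref{sec:cup} and complete the term $\zeta(5)$ in Section \ref{sec:ell}. Theorem \ref{thm:BM} is proved in Section \ref{sec:bessel}, which depends only on Section \ref{sec:p4}.

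We end with a heuristic reason for passing over seven steps. The $L$-function expected to govern $W_n'(0)$ is that of the $n$th symmetric power moments of Kloosterman sums \cite{Br,FSY1}. Its degree is at most two only for $n\le6$ and $n=8$. We therefore expect Theorem \ref{thm:main} to be the last evaluation of its kind.

\section{The density $p_4$}\label{sec:p4}

Let $\rho(b)=p_4(\sqrt b)/(2\sqrt b)$ be the density of the squared distance after four steps, and put
\[ M(s)=W_4(2s)=\int_0^{16}b^s\rho(b)\,\md b. \]
By \cite[\S\S2, 4]{BSWZ}, the function $\rho$ is continuous on $(0,\infty)$ and is $O(|\log b|)$ at $0$. The function $M$ is meromorphic, has poles only at the negative integers, and satisfies
\begin{equation}\label{rec}
s^3M(s)-\kappa(s)M(s-1)+64(s-1)^3M(s-2)=0,
\end{equation}
where $\kappa(s)=2(2s-1)(5s^2-5s+2)$. In particular, $M$ grows at most polynomially in vertical strips. With $\theta=z\,\md/\md z$, the function
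\begin{equation}\label{y0}
y_0(z)=\sum_{n\ge0}M(n)z^n=\int_0^{16}\frac{\rho(b)\,\md b}{1-bz}
\end{equation}
is annihilated by the first of the operators
\begin{align*}
\mathcal L&=\theta^3-z\,\kappa(\theta+1)+64z^2(\theta+1)^3,\\
\mathcal K&=\theta-64z^2(\theta+1).
\end{align*}

Let $H_s=\sum_{n\ge1}\bigl(n^{-2}-(n+s)^{-2}\bigr)$, so that $H_s-H_{s-1}=s^{-2}$. Subtracting $H_{s-1}$ times \eqref{rec} from the left-hand side below, we find
\begin{multline}\label{twist}
s^3H_sM(s)-\kappa(s)H_{s-1}M(s-1)+64(s-1)^3H_{s-2}M(s-2)\\
=sM(s)-64(s-1)M(s-2).
\end{multline}
Under the Mellin transform the two sides correspond to $\mathcal L$ and $\mathcal K$. Both theorems rest on this identity.

\subsection{Modular forms}
The parametrization below is due to Chan and Zudilin \cite{CZ}; see also \cite[\S4]{BSWZ} and \cite[\S3.1]{Z3}. Write $q=e^{2\pi i\tau}$, $v=\Im\tau$ and $\D=q\,\md/\md q$. Let $\Gamma_6\subset\Gamma_3$ be the groups obtained from $\Gamma_0(6)$ and $\Gamma_0(3)$ by adjoining the Atkin--Lehner involution at $3$. The group $\Gamma_6$ has the two cusps $\infty$ and $0$, and two elliptic points of order two,
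\[ \tau_1=\frac12+\frac{i}{2\sqrt3},\qquad \tau_2=\frac14+\frac{i}{4\sqrt3}. \]
They are roots of $Q_1$ and $Q_2$ respectively, where
\[ Q_1=3X^2-3X+1,\qquad Q_2=12X^2-6X+1,\qquad Q_0=Q_1-Q_2=3X-9X^2. \]
Let $\iota_j\in\Gamma_6$ be the half-turn about $\tau_j$. Put
\[ z=-\frac{\eta(2\tau)^6\eta(6\tau)^6}{\eta(\tau)^6\eta(3\tau)^6},\qquad y=y_0(z)=\frac{\eta(\tau)^4\eta(3\tau)^4}{\eta(2\tau)^2\eta(6\tau)^2},\qquad g=\frac{\D z}z. \]
Then $z$ is a Hauptmodul for $\Gamma_6$, and $y$ has weight $2$ on $\Gamma_0(6)$ with $y|\iota_j=-y$. The function $z$ maps the geodesic quadrilateral with vertices $\infty,\tau_1,\tau_2,0$ onto the lower half-plane, and its vertices to $0,\frac1{16},\frac14,\infty$.

Let $E_k=1+O(q)$ be the Eisenstein series of level one, and let $w_6$ be the involution $\tau\mapsto-1/(6\tau)$. For $k=4,6$ the modular forms of weight $k$ on $\Gamma_3$ are the multiples of $G_k$, where
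\[ G_k=\frac{E_k(\tau)+3^{k/2}E_k(3\tau)}{1+3^{k/2}},\qquad G_k^*=G_k|w_6=2^{k/2}G_k(2\tau). \]
The cusp forms of weight $6$ on $\Gamma_6$ are the multiples of $f$. We have $f|w_6=-f$ and $z|w_6=1/(64z)$. The following identities, which also define $F$, $\tilde F$ and $E$, are checked by comparing coefficients up to the Sturm bound $q^6$:
\begin{align*}
F&=(1-64z^2)y^2=\tfrac13(G_4^*-G_4), & Fg&=\tfrac19(G_6^*+G_6),\\
\tilde F&=(1-\tfrac{32}5z)y^2=\tfrac1{15}(4G_4^*-G_4), & f&=-zy^2g,\\
E&=(1-\tfrac{16}7z)y^2g=\tfrac1{63}(8G_6^*-G_6), & g^2&=(1-4z)(1-16z)y^2.
\end{align*}
Thus $\tilde F$ and $E$ are the Eisenstein series of $\Gamma_6$ with value $1$ at $\infty$ and $0$ at $0$. The Dirichlet series of the nonconstant coefficients of $g$, $F$ and $E$ are
\begin{equation}\label{dir}
\begin{aligned}
L(g,s)&=6(1-2^{1-s})(1+3^{1-s})\zeta(s)\zeta(s-1),\\
L(F,s)&=-8(1-2^{2-s})(1+3^{2-s})\zeta(s)\zeta(s-3),\\
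L(E,s)&=\tfrac27(1-2^{6-s})(1+3^{3-s})\zeta(s)\zeta(s-5).
\end{aligned}
\end{equation}
For any holomorphic function $\phi(\tau)$,
\begin{equation}\label{ops}
gy\,\mathcal L(y\phi)=\D^3\phi,\qquad gy\,\mathcal K(y\phi)=F\,\D\phi+\tfrac12\phi\,\D F.
\end{equation}
In the first identity both sides annihilate $1,\tau,\tau^2$ and have the same leading coefficient. The second follows directly from $\theta=g^{-1}\D$.

Let $\mathcal C$ be the path formed by the geodesic arcs from $\tau_1$ to $\tau_2$ and from $\tau_2$ to $0$. Along it, $z$ increases from $\frac1{16}$ to $\infty$. Put $P=Q_1$ on the first arc and $P=Q_0$ on the second. The next lemma is a version of the parametrization of $p_4$ in \cite{BSWZ,SZ}.

\begin{lemma}\label{lem:rho}
On $\mathcal C$, the function $\varphi(z)=\rho(1/z)/z$ equals $\frac{2i}\pi\,y(\tau)P(\tau)$.
\end{lemma}

\begin{proof}
On $\mathcal C$ we have $y=y_0(z-i0)$, so \eqref{y0} gives $y-\bar y=-2\pi i\varphi$. On the first arc $1-\bar\tau=\iota_1\tau$, whence $\bar y=-3(2\tau-1)^2y$. On the second arc $-\bar\tau=\tau/(1-6\tau)$, whence $\bar y=(6\tau-1)^2y$. In both cases $y-\bar y=4yP$.
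\end{proof}

\section{A double integral for $W_8'(0)$}\label{sec:double}

Let $V_{2k}$ be the space of polynomials in $X$ of degree at most $2k$, with the action $S|\gamma=(cX+d)^{2k}S(\gamma X)$ of $SL_2(\mathbb R)$. It has an invariant symmetric pairing with $\pr{(X-\tau)^{2k}}S=S(\tau)$. The only nonzero pairings of monomials are
\begin{equation}\label{pair}
\pr{X^j}{X^{2k-j}}=(-1)^j\Big/\binom{2k}j.
\end{equation}
For $R\in V_2$ and $S\in V_{2k}$ put $[R,S]=RS'-kR'S$. This is the action of the Lie algebra $\mathfrak{sl}_2\cong V_2$, so it is equivariant, skew for the pairing, and a derivation on products. A half-turn acts on $V_2$ by fixing the real quadratic which vanishes at its centre, and by $-1$ on the orthogonal complement.

The group acts on $V_{2k}$-valued functions and differential forms by $A|\gamma=A(\gamma\tau)|\gamma$. To a modular form $h$ of weight $k$ we attach the invariant form
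\[ \mathbf h=h(\tau)(X-\tau)^{k-2}\,\md\tau. \]
Real and imaginary parts are taken with $X$ real. Integrating along $\mathcal C$, define
\[ U(\tau)=\int_{\tau_1}^\tau[\mathbf F,P]\in V_2. \]
Finally, by \eqref{dir} and $\zeta'(-4)=3\zeta(5)/(4\pi^4)$,
\begin{equation}\label{ell}
\ell:=2\pi\int_0^\infty(E(iv)-1)\,\md v=L(E,1)=-\frac{465\,\zeta(5)}{7\pi^4}.
\end{equation}

\begin{theorem}\label{thm:double}
We have
\[ W_8'(0)=-\frac\ell2+8\pi\Im\int_{\mathcal C}\pr{\mathbf E}{PU}. \]
\end{theorem}

\begin{proof}
Let $a,b$ be independent random variables with density $\rho$. The two halves of an eight-step walk have lengths $\sqrt a$ and $\sqrt b$, and the angle between them is uniform and independent of these. Jensen's formula gives $2W_8'(0)=\mathbb E\log\max(a,b)$. Put
\[ k(a,b)=\int_0^\infty\frac{\md t}{(1+at)(1+bt)}=\frac{\log(a/b)}{a-b}. \]
By partial fractions,
\[ \int_0^\infty\Bigl(\frac1{(1+at)(1+bt)}-1_{t<1}\Bigr)\frac{\md t}t=-\log\max(a,b)-\min(a,b)\,k(a,b). \]
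Add $\frac{16}7k(a,b)$ to both sides and take expectations. By \eqref{y0} and the substitution $t=-z(iv)\sim e^{-2\pi v}$, the left-hand side becomes
\[ \int_0^\infty\bigl((1+\tfrac{16}7t)\,y_0(-t)^2-1_{t<1}\bigr)\frac{\md t}t=\ell. \]
Put $u(b)=\int_b^\infty k(a,b)\rho(a)\,\md a$ and $\psi(z)=u(1/z)/z$. We obtain $W_8'(0)=-\ell/2-J$, where
\begin{equation}\label{J}
J=\int_0^{16}(b-\tfrac{16}7)\rho(b)u(b)\,\md b=\int_{1/16}^\infty(1-\tfrac{16}7z)\,\varphi\,\psi\,\frac{\md z}z.
\end{equation}

It remains to identify $\psi$. We have $\int_0^\infty\varphi\,z^{-s-1}\md z=M(s)$ and
\[ \int_0^\infty\psi\,z^{-s-1}\,\md z=M(s)\int_0^1\frac{t^s\log t}{t-1}\,\md t=(\zeta(2)-H_s)M(s). \]
Hence \eqref{rec} and \eqref{twist} give $\mathcal L\psi=-\mathcal K\varphi$ as distributions on $(0,\infty)$, and so classically away from $z=\frac1{16},\frac14$. On each arc of $\mathcal C$ write $\psi=-2\pi i\,y\phi$. By \eqref{ops} and Lemma \ref{lem:rho}, the equation becomes
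\begin{equation}\label{third}
\phi'''=-4FP'-2F'P,
\end{equation}
with derivatives taken in $\tau$. In particular $\phi$ extends holomorphically from each arc.

Since $\partial_\tau U=F(\tau)\bigl((X-\tau)^2P'(X)-2(X-\tau)P(X)\bigr)$, the first three derivatives of $U(\tau)|_{X=\tau}$ are the values at $X=\tau$ of
\begin{equation}\label{jet}
U_X,\qquad U_{XX}-2FP,\qquad -4FP'-2F'P.
\end{equation}
Therefore $\phi=(U+R)|_{X=\tau}$, with a constant polynomial $R\in V_2$ on each arc.

The function $\psi$ is continuously differentiable on $(0,\infty)$, because $\rho$ is continuous. Moreover $z(\tau)-z(\tau_j)$ has a double zero at $\tau_j$. So the values of $\psi$ and $\psi'$ at $z(\tau_j)$ determine $\phi,\phi',\phi''$ at $\tau_j$. At $\tau_1$ all three vanish, since $\psi=0$ for $z<\frac1{16}$. As $U(\tau_1)=0$ and $P(\tau_1)=0$, \eqref{jet} gives $R=0$ on the first arc. At $\tau_2$ the values of $\phi,\phi',\phi''$ are the same for both arcs, and so is $P(\tau_2)$. Hence $R=0$ on the second arc as well.

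Substituting in \eqref{J}, with $\md z/z=2\pi i\,g\,\md\tau$, gives $J=8\pi i\int_{\mathcal C}\pr{\mathbf E}{PU}$. The claim follows because $J$ is real.
\end{proof}

\section{Cup products of Eisenstein series}\label{sec:cup}

The form $\omega$ below is Beilinson's cup product of Eisenstein classes, and its evaluation by the Rankin--Selberg method is also his idea \cite{Be}. We use it in a shape close to Brown's equivariant double Eisenstein integrals \cite{Bro}.

Let $h=h_0+O(q)$ be a real combination of $G_k$ and $G_k^*$. The imaginary part of the period cocycle of $E_k$ is the coboundary of a constant polynomial \cite{Za}. Hence there is a real constant $c_h$ for which
\begin{equation}\label{A}
A_h=c_h+\Im\Bigl(-h_0\frac{(X-\tau)^{k-1}}{k-1}+\int_{i\infty}^\tau(h(t)-h_0)(X-t)^{k-2}\,\md t\Bigr)
\end{equation}
is a $\Gamma_6$-invariant primitive of $\Im\mathbf h$. Invariant primitives are unique, because $V_2$ and $V_4$ have no nonzero invariant vectors. For two such series $h$ and $e$, of weights $4$ and $6$, put
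\[ \omega(h,e)=[A_h,\Re\mathbf e]-[\Re\mathbf h,A_e]. \]

\begin{lemma}\label{lem:ES}
There are a unique real number $c$ and a unique real $\Gamma_6$-invariant $V_4$-valued function $B$ such that
\begin{equation}\label{ES}
\omega(h,e)=c\,\Im\mathbf f+\md B.
\end{equation}
If $(h,e)=(G_4,G_6)$, then $c=0$ and $B$ is $\Gamma_3$-invariant.
\end{lemma}

\begin{proof}
Let $\Xi$ be a holomorphic primitive of $\mathbf h$ with $\Im\Xi=A_h$. Then $\omega=\Im[\Xi,\mathbf e]-\md[\Re\Xi,A_e]$, so $\omega$ is closed. By the Eichler--Shimura isomorphism, the real cohomology $H^1(\Gamma_6,V_4)$ has the basis $\Im\mathbf f$, $\Re\mathbf f$, $\Re\mathbf G_6$, $\Re\mathbf G_6^*$. The reflection $(\tau,X)\mapsto(-\bar\tau,-X)$ fixes the imaginary parts of our forms, and changes the sign of their real parts and of the bracket. It therefore fixes $\omega$, so only $\Im\mathbf f$ occurs. The same argument applies to $\Gamma_3$, which has no cusp form of weight $6$.
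\end{proof}

By integrating \eqref{ES} we see that $B$ has polynomial growth at the cusps. Define the bilinear form
\[ \beta(h,e)=\pr{B(\tau_1)}{Q_1^2}. \]
A direct computation gives
\begin{equation}\label{w6}
w_6\tau_2=\tau_1-1,\qquad Q_2|w_6=2Q_1(X+1),\qquad Q_0|w_6=-3(X+\tfrac12),
\end{equation}
and hence
\begin{equation}\label{beta2}
\pr{B(\tau_2)}{Q_2^2}=4\beta(h|w_6,e|w_6).
\end{equation}
For the rest of this section, $\omega$, $c$ and $B$ belong to the pair $(F,E)$. Note that $F|w_6=-F$, and that $E^*=E|w_6$ vanishes at $\infty$.

\begin{theorem}\label{thm:split}
We have
\[ W_8'(0)=-\frac\ell3+4\pi\,\beta(F,E+4E^*)-4\pi c\,\Im\int_{\mathcal C}fP^2\,\md\tau. \]
\end{theorem}

\begin{proof}
The polynomial $A_F(\tau_j)$ is fixed by $\iota_j$, so it is a multiple of $Q_j$. Thus $[A_F,P]$ vanishes at $\tau_1$ and is continuous at $\tau_2$, which shows that $\Im U=[A_F,P]$. Using $[R,P^2]=2P[R,P]$ we get, on each arc,
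\begin{equation}\label{parts}
\Im\pr{\mathbf E}{PU}=-\tfrac12\pr\omega{P^2}+\md\pr{A_E}{P\Re U}.
\end{equation}

We claim that the exact term contributes nothing. At $\tau_1$ we have $U=0$. At $\tau_2$ the contribution is $\pr{A_E}{Q_2\Re U}$. The Atkin--Lehner involution $\tau\mapsto(2\tau-1)/(6\tau-2)$ exchanges $\tau_1$ and $\tau_2$, and changes the signs of both $F$ and $[Q_1,Q_2]$. Hence
\[ \pr{U(\tau_2)}{Q_2}=\int_{\tau_1}^{\tau_2}\pr{\mathbf F}{[Q_1,Q_2]}=0. \]
So $\iota_2$ changes the sign of $Q_2\Re U(\tau_2)$. It fixes $A_E(\tau_2)$, and the pairing vanishes. At the cusp $0$ we apply $w_6$, which takes the second arc to a vertical ray. There $A_{E^*}$ tends exponentially fast to the constant $c^*=c_{E^*}$, while $(Q_0\Re U)|w_6$ has polynomial growth and degree at most $3$ in $X$. By \eqref{pair} the limit is $0$. This proves the claim, and Theorem \ref{thm:double} gives
\begin{equation}\label{omegaint}
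W_8'(0)=-\frac\ell2-4\pi\int_{\mathcal C}\pr\omega{P^2}.
\end{equation}

We now insert \eqref{ES}. We have $Q_1^2-Q_0^2=Q_2^2+2Q_0Q_2$ and $\pr{Q_0}{Q_2}=0$. As before, $\iota_2$ shows that $Q_0Q_2$ is orthogonal to $B(\tau_2)$. With \eqref{beta2} this yields
\[ \int_{\mathcal C}\pr{\md B}{P^2}=-\beta(F,E+4E^*)+\lim_{\tau\to0}\pr B{Q_0^2}. \]
Up to exponentially small terms at $\infty$,
\[ \omega|w_6=[\Re((X-\tau)^2\md\tau),c^*]=\md\bigl(2c^*\Re(X-\tau)^2\bigr). \]
Thus $B|w_6-2c^*\Re(X-\tau)^2$ tends to a translation-invariant polynomial, that is, to a constant. By \eqref{pair} and \eqref{w6} the limit above is $2c^*\cdot9/6=3c^*$.

To find $c^*$, let $v\to0$ in $\pr{A_E(iv)}1$. By \eqref{A} and \eqref{ell} the limit is $-\ell/(2\pi)$. Since $1|w_6=36X^4$, it is also $36c^*$. Hence $4\pi\cdot3c^*=-\ell/6$, and the theorem follows from \eqref{omegaint}.
\end{proof}

\subsection{The contribution of the cusp form}

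\begin{lemma}\label{lem:c}
We have $c=\dfrac{720\,L(f,7)}{7\pi^4L(f,5)}$.
\end{lemma}

\begin{proof}
Observe that $\omega+i\,\md[A_F,A_E]=[A_F,\mathbf E]-[\bar{\mathbf F},A_E]$. Pair this with $\bar{\mathbf f}$ and integrate over a fundamental domain of $\Gamma_6$. The exact forms drop out by Stokes' theorem, and the last term drops out by type. Put $\alpha(\tau)=\pr{A_F}{(X-\tau)(X-\bar\tau)}$. Then
\[ \pr{[A_F,(X-\tau)^4]}{(X-\bar\tau)^4}=32iv^3\alpha,\qquad \pr{(X-\tau)^4}{(X-\bar\tau)^4}=16v^4. \]
With Euclidean area measure we obtain
\begin{equation}\label{pet}
c\,\|f\|^2=-4\iint E\bar f\alpha\,v^3,\qquad\text{where}\quad\|f\|^2=\iint|f|^2v^4.
\end{equation}
Let $F_n$ and $g_n$ be the coefficients of $F$ and $g$. By \eqref{A}, $\alpha$ is a function of $v$ plus
\[ \sum_{n\ge1}F_n\frac{1+2\pi nv}{(2\pi n)^3}(q^n+\bar q^n). \]
We unfold $E$ in \eqref{pet}. We also unfold $\tilde F$ in the Petersson product of $f$ with $g\tilde F=E+\frac{144}{35}f$. The results are
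\[ \iint E\bar f\alpha\,v^3=\frac{18}{(2\pi)^3(4\pi)^4}\sum\frac{a_nF_n}{n^7},\qquad \frac{144}{35}\|f\|^2=\frac{24}{(4\pi)^5}\sum\frac{a_ng_n}{n^5}, \]
and both series converge absolutely. Rankin's identity here reads
\[ \sum a_n\sigma_k(n)n^{-s}=\frac{L(f,s)L(f,s-k)}{\zeta^{(6)}(2s-k-5)}, \]
where $\zeta^{(6)}$ is $\zeta$ without its Euler factors at $2$ and $3$. Since $a_{2n}=4a_n$ and $a_{3n}=-9a_n$, it follows from \eqref{dir} that
\begin{align*}
\sum\frac{a_nF_n}{n^7}&=-8\cdot\frac78\cdot\frac{26}{27}\cdot\frac{L(f,7)L(f,4)}{\zeta^{(6)}(6)}=-\frac{6480}{\pi^6}L(f,7)L(f,4),\\
\sum\frac{a_ng_n}{n^5}&=6\cdot\frac34\cdot\frac89\cdot\frac{L(f,5)L(f,4)}{\zeta^{(6)}(4)}=\frac{1944}{5\pi^4}L(f,5)L(f,4).
\end{align*}
By \eqref{pet}, $c$ is $-216/(35\pi^2)$ times the quotient of these two sums.
\end{proof}

\begin{lemma}\label{lem:per}
We have $\displaystyle\Im\int_{\mathcal C}fP^2\,\md\tau=-\frac{105}{8\pi^5}L(f,5)$.
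\end{lemma}

\begin{proof}
For real $S\in V_4$ put $r(S)=\Im\int_0^{i\infty}fS\,\md\tau$, which depends only on the even part of $S$. The functional equation gives $r(1)=36\,r(X^4)=27L(f,5)/\pi^5$. We also use the period relation $r(7+72X^2)=0$ of \cite[Theorem 3.3(b)]{Z3}. Together they give $r(Q_1^2)=-\frac5{24}r(1)$.

The matrix $\varrho=\left(\begin{smallmatrix}1&-1\\3&-2\end{smallmatrix}\right)$ fixes $\tau_1$ and $Q_1$, and permutes $0,\frac12,1$ cyclically. Its powers represent the three cosets of $\Gamma_6$ in $\Gamma_3$. Hence $f+f|\varrho+f|\varrho^2=0$, and the integrals of $fQ_1^2$ from $\tau_1$ to $0$, $\frac12$ and $1$ add up to zero. Put $I=\Im\int_{\tau_1}^{i\infty}fQ_1^2\,\md\tau$. Since $\iota_1\infty=\frac12$ and $Q_1(X+1)=Q_1(-X)$, their imaginary parts are $I-r(Q_1^2)$, $I$ and $I-r(Q_1^2)$. Thus
\[ I=\tfrac23r(Q_1^2)=-\tfrac5{36}r(1),\qquad\Im\int_{\tau_1}^0fQ_1^2\,\md\tau=-\tfrac12I. \]
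By \eqref{w6},
\[ \int_{\tau_2}^0f\,(Q_0^2-Q_1^2)\,\md\tau=\int_{\tau_1}^{i\infty}f\,\bigl(4Q_1^2-12(\tau-\tfrac12)Q_1\bigr)\,\md\tau, \]
and the second term on the right is real along $\Re\tau=\frac12$. The total is $-\frac12I+4I=-\frac{35}{72}r(1)$.
\end{proof}

\section{Values at the elliptic points}\label{sec:ell}

It remains to compute $\beta$. Let $B_0$ be the function attached to $(G_4,G_6)$ by Lemma \ref{lem:ES}. Its values at the elliptic points can be read off from the connection coefficients of a deformed hypergeometric equation.

\begin{lemma}\label{lem:hyp}
We have
\[ \pr{B_0(\tau_1)}{Q_1^2}=-\frac{45\,\zeta(5)}{2\pi^5},\qquad\pr{B_0(\tau_2)}{Q_2^2}=-\frac{273\,\zeta(5)}{2\pi^5}. \]
\end{lemma}

\begin{proof}
Let $\tau_0$ be either $\tau_1$ or $i/\sqrt3$; the latter is $\Gamma_3$-equivalent to $\tau_2$. Let $Q$ be a real quadratic vanishing at $\tau_0$, and put $b_0=\pr{B_0(\tau_0)}{Q^2}/\pr QQ$. Since $\pr{Q_1}{Q_1}=\frac32$ and $\pr{Q_2}{Q_2}=6$, we must show that
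\begin{equation}\label{goal}
3b_0=-\frac{m\,\zeta(5)}{4\pi^5},\qquad m=\begin{cases}180&\text{if }\tau_0=\tau_1,\\273&\text{if }\tau_0=i/\sqrt3.\end{cases}
\end{equation}

Let $V_2$ act on itself by the bracket, and let $S\in V_4$ act on $V_2$ by $\pr{S\cdot R_1}{R_2}=\pr S{R_1R_2}$. These endomorphisms have trace zero, and the commutator of $R\in V_2$ with $S\in V_4$ is $[R,S]$. For real $\varepsilon,\varepsilon'$ let $Z$ be the $V_2$-valued solution of
\[ \md Z=\Omega Z,\qquad\Omega=\varepsilon\mathbf G_4+\varepsilon'\mathbf G_6,\qquad Z(\tau_0)=Q. \]
Let $T$ be the translation by $1$, and put $\Delta=\det(Z,Z|T,Z|T^2)$. This is independent of $\tau$, analytic in $(\varepsilon,\varepsilon')$, and nonzero at the origin. We compute the coefficient of $\varepsilon\varepsilon'$ in $\arg\Delta$ in two ways.

For the first, work modulo $\varepsilon^2$ and $\varepsilon'^2$. The function $\Lambda=\varepsilon A_{G_4}+\varepsilon'A_{G_6}-\varepsilon\varepsilon'B_0$ is real and $\Gamma_3$-invariant. The vector $e^{-i\Lambda}Z$ solves the system with matrix
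\[ \Omega-i[\Lambda,\Omega]-i\,\md\Lambda-\tfrac12[\Lambda,\md\Lambda], \]
whose imaginary part is $\varepsilon\varepsilon'(\md B_0-\omega(G_4,G_6))=0$. As $\Lambda(\tau_0)$ commutes with the half-turn about $\tau_0$, we have $\Lambda(\tau_0)Q=\vartheta Q$ with $\vartheta$ real. The coefficient of $\varepsilon\varepsilon'$ in $\vartheta$ is $-b_0$. Now $e^{i\vartheta}e^{-i\Lambda}Z$ is real at $\tau_0$, and hence everywhere. Since $\det e^{-i\Lambda}=1$, the number $e^{3i\vartheta}\Delta$ is real. The coefficient we seek is therefore $3b_0$.

For the second, put $\phi=Z(\tau)|_{X=\tau}$. The computation in \eqref{jet} shows that
\begin{equation}\label{phi}
\phi'''=-\varepsilon(4G_4\phi'+2G_4'\phi)+2\varepsilon'G_6\phi,
\end{equation}
and that $\Delta$ is a fixed multiple of the Wronskian of $\phi(\tau)$, $\phi(\tau+1)$, $\phi(\tau+2)$. By the hypergeometric form of $y_0$ (see \cite{CZ} or \cite[\S4]{BSWZ}),
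\[ Y:=(1-16z)y={}_3F_2(\tfrac13,\tfrac12,\tfrac23;1,1;t),\qquad t=\frac{-108z}{(1-16z)^3}. \]
Here $t$ is a Hauptmodul for $\Gamma_3$, and
\[ Y^2=G_4,\qquad Y^2\,\D t/t=G_6,\qquad(\D t/t)^2=(1-t)Y^2. \]
As in \eqref{ops}, equation \eqref{phi} says that $Y\phi$ is annihilated by
\[ (\theta_t-\delta_1)(\theta_t-\delta_2)(\theta_t-\delta_3)-t(\theta_t+\tfrac13)(\theta_t+\tfrac12)(\theta_t+\tfrac23),\qquad\theta_t=t\,\md/\md t, \]
where the numbers $2\pi i\delta_j$ are the roots of $x^3+4\varepsilon x-2\varepsilon'$. By analyticity we may assume that these roots are small, real and distinct.

At $i/\sqrt3$ the function $1-t$ has a double zero, and the local exponents are $0,\frac12,1$. At $\tau_1$ the function $1/t$ has a zero of order six, and the exponents are $\frac13,\frac12,\frac23$. The half-turn about $\tau_0$ fixes $Z$ and changes the sign of $Y$. So in both cases $Y\phi$ is the solution with exponent $\frac12$. Its leading coefficient does not depend on the $\delta_j$, because $\phi'(\tau_0)=Q'(\tau_0)$. Up to a fixed constant, $Y\phi$ is thus
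\[ G^{3,0}_{3,3}\Bigl(t\Bigm|\begin{matrix}\frac13,\frac12,\frac23\\\delta_1,\delta_2,\delta_3\end{matrix}\Bigr)\quad\text{or}\quad(-t)^{-1/2}\,{}_3F_2(\tfrac12+\delta_1,\tfrac12+\delta_2,\tfrac12+\delta_3;\tfrac56,\tfrac76;1/t) \]
on the vertical ray above $i/\sqrt3$ or $\tau_1$, where $0<t<1$ or $t<0$ respectively. (The Meijer function is asymptotic to $(1-t)^{1/2}/\Gamma(\frac32)$ at $t=1$.) By the classical connection formulae \cite{No}, these functions expand at $t=0$ as $\sum_jC_j|t|^{\delta_j}(1+O(t))$, with
\[ C_j=\frac{\prod_{k\ne j}\Gamma(\delta_k-\delta_j)}{\Gamma(\frac13-\delta_j)\Gamma(\frac23-\delta_j)}\times\begin{cases}1/\Gamma(\frac12-\delta_j)&\text{if }\tau_0=i/\sqrt3,\\[2pt]\Gamma(\frac56)\Gamma(\frac76)/\prod_{k\ne j}\Gamma(\frac12+\delta_k)&\text{if }\tau_0=\tau_1.\end{cases} \]
Since $\sum\delta_j=0$, the Wronskian is a fixed constant times $C_1C_2C_3$ times the Vandermonde determinants of the real numbers $2\pi i\delta_j$ and $e^{2\pi i\delta_j}$. The product of all the $\Gamma(\delta_k-\delta_j)$ is positive. Up to a locally constant term, $\arg\Delta$ is therefore $-\Im\sum_j\log\Pi(\delta_j)$, where
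\[ \Pi(\delta)=\Gamma(\tfrac13-\delta)\Gamma(\tfrac23-\delta)\Gamma(\tfrac12-\delta)\quad\text{or}\quad\Gamma(\tfrac13-\delta)\Gamma(\tfrac23-\delta)\Gamma(\tfrac12+\delta)^2. \]
The coefficient of $\delta^5$ in $\log\Pi$ is $m\zeta(5)/5$, with $m=242+31$ or $m=242-62$. The monomial $\varepsilon\varepsilon'$ occurs only in the fifth power sum, which is $\sum\delta_j^5=5i\varepsilon\varepsilon'/(4\pi^5)$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varrho$ be as in the proof of Lemma \ref{lem:per}. Comparing constant terms gives
\[ G_k^*+G_k^*|\varrho+G_k^*|\varrho^2=(2^{k/2}+2^{1-k/2})\,G_k. \]
Take the same trace in \eqref{ES} for the pairs $(G_4^*,G_6)$ and $(G_4,G_6^*)$. By the uniqueness of invariant primitives, the trace of $B$ is $\frac92B_0$ and $\frac{33}4B_0$ respectively. Since $\varrho$ fixes $\tau_1$ and $Q_1$, it follows that
\[ \beta(G_4^*,G_6)=\tfrac32\beta(G_4,G_6),\qquad\beta(G_4,G_6^*)=\tfrac{11}4\beta(G_4,G_6). \]
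By \eqref{beta2} we also have $4\beta(G_4^*,G_6^*)=\pr{B_0(\tau_2)}{Q_2^2}$. Now $F=\frac13(G_4^*-G_4)$ and $E+4E^*=\frac1{63}(4G_6^*+31G_6)$, so Lemma \ref{lem:hyp} gives
\[ \beta(F,E+4E^*)=\frac{4\beta(G_4^*,G_6^*)+\frac92\beta(G_4,G_6)}{189}=-\frac{317\,\zeta(5)}{252\pi^5}. \]
Inserting this, \eqref{ell} and Lemmas \ref{lem:c} and \ref{lem:per} into Theorem \ref{thm:split}, we obtain
\[ W_8'(0)=\Bigl(\frac{155}7-\frac{317}{63}\Bigr)\frac{\zeta(5)}{\pi^4}+4\cdot\frac{720}7\cdot\frac{105}8\cdot\frac{L(f,7)}{\pi^8}, \]
as claimed.
\end{proof}

\section{Moments of eight Bessel functions}\label{sec:bessel}

Put $t_0=2e^{-\gamma}$, where $\gamma$ is Euler's constant, so that $K_0(t)=\log(t_0/t)+O(t^2\log t)$. Near $s=0$,
\begin{equation}\label{R}
N_0(s)=t_0^s\bigl(8!\,s^{-9}+O(1)\bigr),\qquad N_2(s)=t_0^s\bigl(6!\,s^{-7}+\mathcal R+O(s)\bigr)
\end{equation}
with a constant $\mathcal R$. Our first step is a quadratic relation of the kind studied in \cite{FSY2}.

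\begin{lemma}\label{lem:det}
The determinant in Theorem \ref{thm:BM} equals $\frac{35}{128}\mathcal R$.
\end{lemma}

\begin{proof}
The eighth symmetric power of Bessel's equation \cite{BS} shows that $N_0$ and $N_2$ both satisfy $\sum_{j=0}^4P_j(s+j)N(s+2j)=0$, with the odd polynomials
\begin{gather*}
P_0=x^9,\qquad P_1=-120x^7-504x^5-360x^3-40x,\\
P_2=4368x^5+17520x^3+9024x,\quad P_3=-52480x^3-94976x,\quad P_4=147456x.
\end{gather*}
Put $T_j(s)=P_j(s+j)N_0(s+2j)N_2(-s)$. The two recurrences say that $\sum_jT_j(s)=0$ and $\sum_jT_j(s-2j)=0$. Hence
\begin{align*}
\Theta(s)&=\sum_{0\le b<j\le4}T_j(s-2b)\\
&=-s^9N_0(s)N_2(-s)+\sum_{\substack{a,b\ge1\\a+b\le4}}P_{a+b}(s+a-b)N_0(2a+s)N_2(2b-s)
\end{align*}
has period $2$. It tends to $0$ as $\Im s\to\pm\infty$, because the Mellin transforms $N_0$ and $N_2$ decay rapidly. Its only pole in $|\Re s|\le1$ is at $0$, where the principal part is odd by \eqref{R}. By Liouville's theorem $\Theta(s)+\Theta(-s)=0$, so the constant term of $\Theta$ at $0$ vanishes. Since $P_3(1)=-147456$ and $P_4(2)=2\cdot147456$, this says that $8!\,\mathcal R$ is $147456$ times the determinant.
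\end{proof}

Let $u_0(z)=\sum_{n\ge1}H_nM(n)z^n$, and let $\mathcal T$ be the constant term in the Laurent expansion at $\varepsilon=0$ of
\begin{equation}\label{T}
\int_0^\infty u_0(-t)\,y_0(-t)\,(1-64t^2)\,(64t)^{-\varepsilon}\,\frac{\md t}t.
\end{equation}
We evaluate $\mathcal T$ once by Mellin transforms and once by modular forms.

\begin{lemma}\label{lem:T1}
We have $\displaystyle\frac{\pi^4}9\mathcal T=-\frac{32}9\mathcal R-\frac{19}7\zeta(7)-\frac{20}3\zeta(3)\zeta(4)$.
\end{lemma}

\begin{proof}
Define $\nu=\sum\nu_js^j$ and $\mu=\sum\mu_js^j$ by
\[ \nu(s)=\frac{8\pi^3s^3}{3\sin\pi s}\,64^{-s}M(s-1),\qquad\mu(s)=e^{2\gamma s}\frac{\Gamma(1+s)}{\Gamma(1-s)}\,\nu(s). \]
The Bessel integral for $W_4$ in \cite[\S7]{BSWZ} states that, for $\Re s>0$,
\begin{equation}\label{IK3}
\int_0^\infty I_0(t)K_0(t)^3\,t^{2s-1}\md t=\pi^2\,16^{-s}\,\Gamma(s)^2M(s-1)=\frac{3t_0^{2s}\mu(s)}{8s^4}.
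\end{equation}
The behaviour of $K_0$ at $0$ gives $\mu=1+O(s^4)$. Expanding the gamma quotient, we find
\begin{equation}\label{nu}
\nu=1+\tfrac23\zeta(3)s^3+O(s^4),\qquad\nu_7=\mu_7+\tfrac23\zeta(3)\nu_4+\tfrac27\zeta(7).
\end{equation}

The odd function $s^3\bigl(M(s)M(-s)-64M(s-1)M(-s-1)\bigr)$ has period $1$, by \eqref{rec} at $s+1$ and at $-s$. It has polynomial growth, and its only pole in $|\Re s|\le\frac12$ is a simple one at $0$, with residue $-9/\pi^4$. It therefore equals $-9\pi^{-3}\cot\pi s$. Equivalently,
\begin{equation}\label{refl}
\nu(s)\nu(-s)=\frac{(\pi s)^6}{9\sin^2\pi s}M(s)M(-s)+\frac{(\pi s)^3\cos\pi s}{\sin^3\pi s}.
\end{equation}
The coefficient of $s^4$ gives $2\nu_4=\pi^4(\frac19-\frac1{15})$, that is, $\nu_4=2\zeta(4)$.

Write $\int_{(x)}$ for $\frac1{2\pi i}\int_{x-i\infty}^{x+i\infty}\md s$, and put $\mathcal N=\int_{(1/2)}\nu(s)\nu(-s)s^{-8}$. For small $\varepsilon>0$, Parseval's formula and \eqref{IK3} give
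\[ t_0^{-2\varepsilon}N_2(2\varepsilon)=\frac9{32}\int_{(\varepsilon/2)}\frac{\mu(s)\mu(\varepsilon-s)}{s^4(\varepsilon-s)^4}. \]
Move the contour to $\Re s=\frac12$, across the pole at $s=\varepsilon$, and take constant terms in $\varepsilon$. The result is
\begin{equation}\label{RN}
\mathcal R=\tfrac9{32}(\mathcal N-\mu_7).
\end{equation}

By Ramanujan's master theorem,
\begin{align*}
\int_0^\infty y_0(-t)\,t^{s-1}\md t&=\frac{\pi M(-s)}{\sin\pi s}&&(0<\Re s<1),\\
\int_0^\infty u_0(-t)\,t^{-s-1}\md t&=-\frac{\pi H_sM(s)}{\sin\pi s}&&(-1<\Re s<1).
\end{align*}
Applying Parseval's formula to the two parts of \eqref{T}, we see that $\frac{\pi^4}9\mathcal T$ is the constant term of
\[ -\int_{(1/2)}\frac{\pi^6H_sM(s)M(-s)}{9\sin^2\pi s}-\int_{(\varepsilon/2)}H_{s-1}\frac{\nu(s)\nu(\varepsilon-s)}{s^3(\varepsilon-s)^3}. \]
Use \eqref{refl} in the first integral, and move the second contour as before. Since $H_s-H_{s-1}=s^{-2}$, we get
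\begin{equation}\label{TN}
\frac{\pi^4}9\mathcal T=-\mathcal N+\int_{(1/2)}\frac{H_s}{s^3}\,\frac{\pi^3\cos\pi s}{\sin^3\pi s}-[s^5]\,H_{s-1}\nu(s).
\end{equation}
From $H_{s-1}=-s^{-2}-\sum_{j\ge1}(j+1)\zeta(j+2)(-s)^j$ and \eqref{nu},
\begin{align*}
[s^5]\,H_{s-1}\nu(s)&=-\nu_7+2\zeta(3)\nu_4-3\zeta(4)\nu_3+6\zeta(7)\\
&=-\mu_7+\tfrac{40}7\zeta(7)+\tfrac23\zeta(3)\zeta(4).
\end{align*}
We close the remaining contour in \eqref{TN} to the right, using $\pi^3\cos\pi s/\sin^3\pi s=\sum_{n\in\mathbb Z}(s-n)^{-3}$. With $\zeta(a,b)=\sum_{m>n\ge1}m^{-a}n^{-b}$, the integral equals
\[ 3\zeta(4,3)+6\zeta(3,4)-6\zeta(5,2)-6\zeta(7)=3\zeta(7)-6\zeta(3)\zeta(4). \]
Here we used $\zeta(3,4)+\zeta(4,3)=\zeta(3)\zeta(4)-\zeta(7)$ and Euler's evaluations
\[ \zeta(4,3)=17\zeta(7)-10\zeta(2)\zeta(5),\qquad\zeta(5,2)=5\zeta(2)\zeta(5)+2\zeta(3)\zeta(4)-11\zeta(7). \]
The lemma now follows from \eqref{RN} and \eqref{TN}.
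\end{proof}

\begin{lemma}\label{lem:T2}
We have $\displaystyle\frac{\pi^4}9\mathcal T=-\frac{4320}{7\pi^2}L(f,7)-\frac{19}7\zeta(7)-\frac{20}3\zeta(3)\zeta(4)$.
\end{lemma}

\begin{proof}
By \eqref{twist} we have $\mathcal Lu_0=\mathcal Ky_0$; the coefficients of $z^0$ and $z^1$ are checked directly. So \eqref{ops} gives $u_0=y\chi$ with $\chi=\frac12\sum_{n\ge1}F_nn^{-2}q^n$. Explicitly,
\[ \chi=4\sum_{d\mid6}(-1)^d\sum_{m,n\ge1}\frac m{n^2}q^{dmn},\qquad Fg=1-2\sum_{e\mid6}e^3\sum_{k,l\ge1}l^5q^{ekl}. \]
Substitute $t=-z(iv)$ in \eqref{T}. As $v\to0$ we have $\log64t=\pi/(3v)$ up to exponentially small terms. The constant term in $\varepsilon$ is therefore Hadamard's finite part at $v=0$. Since $Fg|w_6=Fg$,
\[ \mathcal T=2\pi\fp\int_0^\infty(\chi Fg)(iv)\,\md v=-\frac\pi{108}\fp\int_0^\infty\chi(iv)\,(Fg)\Bigl(\frac i{6v}\Bigr)\frac{\md v}{v^6}. \]

We now use the method of Rogers and Zudilin \cite{RZ}. Put
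\[ \Phi_2=-\sum_{d\mid6}(-1)^d\sum_{m,l\ge1}m\,q^{dml},\qquad\Phi_4=\sum_{e\mid6}e\,E_4(e\tau). \]
The nonconstant terms of $Fg$ give an absolutely convergent sum of integrals. In each of them substitute $v\mapsto lv/n$. This replaces $\chi$ by $-4\Phi_2$, and $Fg-1$ by $-\frac1{120}\sum_{e\mid6}e^3(E_4(e\tau)-1)$. For the constant term of $Fg$, compare the Mellin transforms of $\chi$ and $-4\Phi_2$ at $s=-5$. Both are regular there, and their ratio is $\zeta(-3)/\zeta(-5)=-\frac1{120}\sum_{e\mid6}e^3$. This restores exactly the constant terms of the $E_4(e\tau)$. As $\sum_{e\mid6}e^3E_4(ie/(6v))=216v^4\Phi_4(iv)$, we arrive at
\begin{equation}\label{RZ}
\mathcal T=-\frac\pi{15}\fp\int_0^\infty(\Phi_2\Phi_4)(iv)\,\frac{\md v}{v^2}.
\end{equation}

Both $\Phi_2+\frac1{36}E_2$ and $\D\Phi_4-\frac13E_2\Phi_4$ are modular on $\Gamma_0(6)$. Hence $\Phi_2\Phi_4+\frac1{12}\D\Phi_4$ is a modular form of weight $6$. Its expansion is
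\[ 4\,(8q+176q^2+1260q^3+5312q^4+15888q^5+41040q^6+\cdots), \]
so by the Sturm bound it equals
\[ \tfrac{80}7f-\tfrac27\bigl(E_6(\tau)-E_6(2\tau)+6E_6(3\tau)-6E_6(6\tau)\bigr). \]
It follows that
\begin{multline*}
L(\Phi_2\Phi_4,s)=\tfrac{80}7L(f,s)+\tfrac{144}7(1-2^{-s})(1+6\cdot3^{-s})\zeta(s)\zeta(s-5)\\
-20(1+2^{2-s})(1+3^{2-s})\zeta(s-1)\zeta(s-4).
\end{multline*}
This vanishes at $s=-1$, so the finite part in \eqref{RZ} is $-2\pi L'(\Phi_2\Phi_4,-1)$. Using $\zeta'(-2)=-\zeta(3)/(4\pi^2)$ and $\zeta'(-6)=-45\zeta(7)/(8\pi^6)$, we obtain
\[ \mathcal T=\frac{2\pi^2}{15}\Bigl(-\frac{80\cdot3645}{7\pi^8}L(f,7)-\frac{2565}{14\pi^6}\zeta(7)-\frac5{\pi^2}\zeta(3)\Bigr), \]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Lemmas \ref{lem:T1} and \ref{lem:T2} give $\mathcal R=1215\,L(f,7)/(7\pi^2)$. Now apply Lemma \ref{lem:det}.
\end{proof}

Eliminating $L(f,7)$ between the two theorems gives the eight-step counterpart of Zhou's formulae \cite[Theorem 1.3]{Z1} for five and six steps.

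\begin{corollary}
We have
\[ W_8'(0)=\frac{1024}{9\pi^6}\det\begin{pmatrix}N_0(2)&N_0(4)-2N_0(6)\\ N_2(2)&N_2(4)-2N_2(6)\end{pmatrix}+\frac{154}{9\pi^4}\,\zeta(5). \]
\end{corollary}

\end{document}
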